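\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newcommand{\spec}{{\rm Spec}}
\newcommand{\Zar}{{\rm Zar}}
\newcommand{\Val}{{\rm Val}}
\newcommand{\Kr}{{\rm Kr}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\cen}{{\rm cen}}
\newcommand{\wdim}{{\rm w.dim}}
\newcommand{\gldim}{{\rm gl.dim}}
\newcommand{\SStarf}{\mbox{\rm\texttt{SStar}}_{f}}
\newcommand{\SStarspf}{\mbox{\rm\texttt{SStar}}_{f,sp}}
\newcommand{\SStareabf}{\mbox{\rm\texttt{SStar}}_{f,eab}}
\newcommand{\overr}{\mbox{\rm\texttt{Overr}}}
\newcommand{\Z}{\mbox{\rm\texttt{Z}}}
\newcommand{\V}{\mbox{\rm\texttt{V}}}
\newcommand{\D}{\mbox{\rm\texttt{D}}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\f}{\boldsymbol{f}}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
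\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}
\newtheorem{oss}[teor]{Remark}

\begin{document}

\title{Spectral spaces and rings of weak dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Spectral spaces, Hochster's theorem, weak global dimension, Kronecker function ring, semistar operations, constructible topology}
\subjclass[2020]{13A15, 13A18, 13D05, 13G05, 14A05, 54F65}

\begin{abstract}
We determine how small the homological dimension of a ring with a prescribed prime spectrum can be made. To every commutative ring $A$ we attach, functorially, an $A$-algebra $A^\sharp$ of weak global dimension at most two such that $\spec(A^\sharp)\to\spec(A)$ is a homeomorphism. The same construction gives a sharp homological form of Hochster's theorem: every spectral space is the spectrum of a ring of weak global dimension at most two, and of global dimension at most three if the space has a countable basis. For an irreducible space, the ring is an integrally closed domain, described in closed form inside a field of rational functions. In particular, we obtain explicit rings for the spaces of finite type semistar operations, of stable and of \texttt{eab} operations of finite type, and of overrings of an arbitrary domain.
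\end{abstract}

\maketitle

\section{Introduction}

In 1969, M. Hochster \cite{ho} characterized the topological spaces that are prime spectra of commutative rings, and called them spectral spaces. Other proofs, based on the case of finite spaces settled by Lewis \cite{le}, were given by Ershov \cite{er} and recently by Schr\"oer \cite{sc}. Hochster's theorem is now a common tool in multiplicative ideal theory. Finocchiaro and Spirito \cite{FiSp} proved that the semistar operations of finite type on a domain $D$ form a spectral space, and Finocchiaro, Fontana and Spirito \cite{ffs} proved the same for the stable and for the \texttt{eab} operations of finite type. As they point out, their proofs do not describe a ring with the required spectrum. The model for such a description is the Riemann-Zariski space $\Zar(D)$, which is the spectrum of the Kronecker function ring $\Kr(D)$ \cite{dofo}. This ring is explicit and, being a B\'ezout domain, it has weak global dimension at most one.

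Small homological dimension restricts the spectrum severely. In weak dimension zero the spectrum is Hausdorff, and in weak dimension one the primes below a given prime form a chain. Local rings of global dimension two are domains of a very special form, by a theorem of Vasconcelos \cite{va}; for larger global dimension, Osofsky \cite{os69} found a local ring with zero divisors. In characteristic $p$, one can pass to the perfect closure without changing the spectrum, and the perfect closure of an affine algebra over a perfect field has finite global dimension (Bhatt and Scholze \cite[Section 11]{bs}; see also \cite{ah,as}). However, this dimension is unbounded: already for a polynomial ring it is at least the number of variables.

In this paper we show that all the restrictions disappear in weak dimension two. We construct a functor $A\mapsto A^\sharp$, defined on all commutative rings and compatible with localization at an element, such that $\spec(A^\sharp)\to\spec(A)$ is a homeomorphism and $\wdim(A^\sharp)\le2$ (Theorem \ref{functor}). Thus every scheme, of any dimension and characteristic, has a canonical homeomorphic cover of weak dimension at most two. We then prove directly that \emph{every spectral space is the spectrum of a ring of weak global dimension at most two, and of global dimension at most three if it has a countable basis} (Theorem \ref{hochster}). When the space is irreducible, the ring is an integrally closed domain, given by a closed formula (Theorem \ref{irreducible}). Neither bound can be lowered and, using a theorem of Wehrung \cite{we}, we compute the least weak dimension for every countably based space (Proposition \ref{sharp}). Finally, we write down the rings for the spaces of \cite{FiSp,ffs} (Section \ref{sect:semistar}). As far as we know, no bound on the weak dimension in Hochster's theorem, uniform in the space, was previously available.

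Several ingredients come from earlier work. Subrings of products of fields, controlled by valuations, are the basis of \cite{ho,er,sc}. The definition of our rings by constructible and compatible sections is modeled on Schwartz's real closed rings \cite{sw}, and the Nullstellensatz of Section \ref{sect:sections} follows the pattern of the one for regulous functions \cite{fhmm}, with Kronecker's indeterminates in place of sums of squares. The homological bound comes from a factorization of matrices (Section \ref{sect:weak}), which imitates the factorization $M=M|M|^{-1/2}\cdot|M|^{1/2}$ of a continuous complex matrix. To carry it out over an arbitrary ring, we replace the polar decomposition by a generic Gaussian elimination, and the roots by indeterminates that behave like H\"older functions (Section \ref{sect:roots}).

\section{Preliminaries}

All rings are commutative with identity. The residue field of a prime ideal $P$ is denoted by $\kappa(P)$. We write $\wdim(R)$ and $\gldim(R)$ for the weak global dimension and the global dimension of a ring $R$. Recall that $\wdim(R)=0$ if and only if $R$ is reduced and zero-dimensional, and that $\wdim(R)\le1$ if and only if $R_P$ is a valuation domain for each prime $P$ \cite[Corollary 4.2.6]{gl}. By a theorem of Jensen and Osofsky \cite{je,os68},
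\begin{equation}\label{osofsky}
\gldim(R)\le\wdim(R)+n+1\qquad\text{if } R \text{ has cardinality at most }\aleph_n .
\end{equation}

The \emph{constructible topology} of a spectral space is generated by the quasi-compact open sets and their complements; it is compact and Hausdorff. A subset that is closed in this topology is again a spectral space, and it is closed in the original topology if and only if it is stable under specialization \cite{ho}. We call a spectral space a \emph{forest} if the generizations of each point form a chain.

Valuations are written multiplicatively. We replace each value group by its divisible hull, so that roots of values make sense. A \emph{valuation of a ring} $A$ is a pair $v=(P,V)$, where $P\in\spec(A)$ and $V$ is a valuation ring of $\kappa(P)$ containing $A/P$. Thus $|a|_v\le1$ for all $a\in A$. The \emph{support} and the \emph{center} of $v$ are
$$
\supp(v):=P,\qquad \cen(v):=\{a\in A\mid |a|_v<1\}.
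$$
A \emph{coarsening} of $v$ is obtained by reducing the values modulo a convex subgroup. Let $\Val(A)$ be the set of valuations of $A$; it is the disjoint union of the sets $\Zar(A/P)$. We endow it with the topology generated by the sets $\{v\mid |a|_v\le|b|_v\}$, for $a,b\in A$, and by their complements. It is a closed subspace of $\{0,1\}^{A\times A}$, hence it is compact (see \cite[Proposition 2.2]{hu}). The maps $\supp$ and $\cen$ are continuous when $\spec(A)$ has the constructible topology.

\section{Gaussian extensions with generic roots}\label{sect:roots}

For a ring $C$, let $C[\T]$ be the polynomial ring in the indeterminates $T_{a,n}$, where $0\neq a\in C$ and $n\geq1$, and set $T_{0,n}:=0$. We call $n$ the \emph{level} of $T_{a,n}$, and we set $\X_n:=T_{1,n}$. A homomorphism $\varphi:C\to C'$ induces a homomorphism $C[\T]\to C'[\T]$, by $T_{a,n}\mapsto T_{\varphi(a),n}$. If $L$ is a field, $L^\sharp$ denotes the quotient field of $L[\T]$.

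We extend every valuation of $L$ to $L^\sharp$, in such a way that $a\mapsto T_{a,n}$ is a generic H\"older function of exponent $1/n$.

\begin{prop}\label{gauss}
Let $L$ be a valued field. There is a unique valuation on $L^\sharp$ with the following property. Let $C\to L$ be a ring homomorphism, let $a_0=0,a_1,\dots,a_r$ be distinct elements of $C$, and let $g\in C[\T]$ involve only the $T_{a_i,n}$. For each $i\ge1$, choose $j(i)<i$ such that $\delta_i:=|a_i-a_{j(i)}|$ is as small as possible, and write $g=\sum_m c_mS^m$, with $c_m\in C$, as a polynomial in the elements $S_{i,n}:=T_{a_i,n}-T_{a_{j(i)},n}$. Then
\begin{equation}\label{formula}
|g|=\max_m\ |c_m|\prod_{i,n}\delta_i^{\,m_{i,n}/n}.
\end{equation}
\end{prop}
\begin{proof}
Suppose first that $C=L$. The $S_{i,n}$ are obtained from the $T_{a_i,n}$ by a unitriangular change of variables, so \eqref{formula} defines a Gaussian valuation on $L[T_{a_i,n}\mid i,n]$. We claim that it satisfies
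\begin{equation}\label{holder}
|T_{a_i,n}-T_{a_l,n}|\le|a_i-a_l|^{1/n}\qquad(l<i).
\end{equation}
Indeed, $\delta_i\le|a_i-a_l|$, and hence also $|a_{j(i)}-a_l|\le|a_i-a_l|$. Since $T_{a_i,n}-T_{a_l,n}=S_{i,n}+(T_{a_{j(i)},n}-T_{a_l,n})$, the claim follows by induction on $i$.

Any extension of the valuation of $L$ that has values in the same group and satisfies \eqref{holder} is bounded above by \eqref{formula}. Hence the Gaussian valuation is the largest such extension, and it depends neither on the order of $a_1,\dots,a_r$ nor on the choice of the $j(i)$. Appending new elements to the list does not change it. So these valuations define a valuation on $L[\T]$, and thus on $L^\sharp$.

For a general $C$, if $a_i$ has the same image in $L$ as an earlier element of the list, then $\delta_i=0$ and $S_{i,n}$ maps to $0$. The other $S_{i,n}$ map to the variables attached to the list of the images, without repetitions. Therefore \eqref{formula} still holds.
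\end{proof}

\begin{oss}\label{gauss:rem}
The following facts can be read off from \eqref{formula}.
\begin{enumerate}[(a)]
\item The construction commutes with extensions of valued fields and with coarsenings.
\item $|T_{a,n}|=|a|^{1/n}$ (start the list with $a_1=a$).
\item Consider a polynomial in $\X_{n_1},\dots,\X_{n_r}$ whose coefficients are elements of $L^\sharp$ involving no indeterminate of level $n_1,\dots,n_r$. Its value is the maximum of the values of its coefficients (start the list with $a_1=1$).
\end{enumerate}
\end{oss}

Let now $A$ be a ring. If $g\in A_Q[\T]$ and $P\subseteq Q$, or if $g\in A_s[\T]$ and $s\notin P$, we write $g(P)$ for the image of $g$ in $\kappa(P)^\sharp$. A valuation $v$ with support $P$ is always extended to $\kappa(P)^\sharp$ as in Proposition \ref{gauss}.

\begin{lemma}\label{residue}
Let $v\in\Val(A)$ have support $P$ and center $Q$, and let $g\in A_Q[\T]$. Then $|g(P)|_v\le1$, and $|g(P)|_v<1$ if and only if $g(Q)=0$.
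\end{lemma}
\begin{proof}
Order the list so that $a_0,\dots,a_e$ represent, without repetition, the classes modulo $QA_Q$ of all its elements. For $1\le i\le e$ we can take $j(i)=0$; then $\delta_i=1$, and the $S_{i,n}(Q)$ are algebraically independent over $\kappa(Q)$. For $i>e$ we have $\delta_i<1$ and $S_{i,n}(Q)=0$. Thus both conditions say that $c_m\in QA_Q$ whenever the monomial $S^m$ involves only indices $i\le e$.
\end{proof}

Since $A_Q[\T]\to\kappa(Q)[\T]$ is surjective, the lemma gives an embedding of $\kappa(Q)^\sharp$ into the residue field of $\kappa(P)^\sharp$ with respect to $v$. For $y\in\kappa(P)^\sharp$ and $z\in\kappa(Q)^\sharp$, we say that $y$ \emph{tends to $z$ along} $v$, and write $y\to_v z$, if $|y|_v\le1$ and the residue of $y$ is the image of $z$. Explicitly, if $z=g(Q)/h(Q)$ with $g,h\in A_Q[\T]$, then
\begin{equation}\label{limit}
y\to_v z\quad\Longleftrightarrow\quad|y-g(P)/h(P)|_v<1 .
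\end{equation}
The limit is unique when it exists, and it is $0$ exactly when $|y|_v<1$. Limits respect sums, products, and quotients whose denominator has a nonzero limit.

\section{Rings of continuous sections}\label{sect:sections}

We say that a closed subset $\Y$ of $\Val(A)$ is \emph{admissible} if, setting $X:=\supp(\Y)$, the following conditions hold:
\begin{itemize}
\item every coarsening of an element of $\Y$ belongs to $\Y$;
\item a pair of primes $(P,Q)$ has the form $(\supp(v),\cen(v))$, with $v\in\Y$, if and only if $P,Q\in X$ and $P\subseteq Q$.
\end{itemize}
For instance, $\Val(A)$ is admissible, since every local domain is dominated by a valuation overring. In this section and in the next one we fix an admissible set $\Y$. By compactness, $X$ is closed in the constructible topology of $\spec(A)$, so it is a spectral space. Note that $\Y$ contains the trivial valuation of $\kappa(P)$ for each $P\in X$.

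A \emph{section} is an element $f=(f_P)$ of $\prod_{P\in X}\kappa(P)^\sharp$. We set $\Z(f):=\{P\in X\mid f_P=0\}$, and $|f|_v:=|f_{\supp(v)}|_v$ for $v\in\Y$. We write $|f|\le|g|$ if $|f|_v\le|g|_v$ for every $v\in\Y$. By $f/g$ we mean the section which is $f_P/g_P$ outside $\Z(g)$ and $0$ on $\Z(g)$.

A section $f$ is \emph{constructible} if each point of $X$ has a neighborhood $U$, in the constructible topology, with the following property: there are $s\in A$ and $g,h\in A_s[\T]$ such that $s\notin P$, $h(P)\ne0$ and $f_P=g(P)/h(P)$ for every $P\in U$. The constructible sections form a ring. By compactness, finitely many neighborhoods suffice; in particular, a constructible section involves only finitely many levels. We call $\X_n$ \emph{fresh} for some given sections if they do not involve the level $n$.

\begin{lemma}\label{clopen}
Let $f,f'$ be constructible sections.
\begin{enumerate}[\rm(1)]
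\item The set $\{v\in\Y\mid|f|_v\le|f'|_v\}$ is open and closed in $\Y$.
\item The set $\Z(f)$ is open and closed in the constructible topology of $X$, and $f/f'$ is constructible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Near a given $v\in\Y$, we can write $f=g/h$ and $f'=g'/h'$, with $g,h,g',h'\in A_s[\T]$ and $|s|\neq0$; the inequality becomes $|gh'|\le|g'h|$. In a smaller neighborhood of $v$, the order relations among the values $|a_i-a_j|$ in Proposition \ref{gauss} are constant, so that \eqref{formula} holds there with the same $j(i)$ and $c_m$. After raising to a power and clearing denominators, the inequality is then decided by finitely many comparisons between values of elements of $A$.

(2) The map sending $P$ to the trivial valuation of $\kappa(P)$ is continuous for the constructible topology. Apply (1) with $f'=0$ to get the first assertion. The second one follows from the first.
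\end{proof}

The \emph{ring of continuous sections} of $\Y$ is
$$
\C(\Y):=\{f\text{ constructible}\mid f_{\supp(v)}\to_v f_{\cen(v)}\text{ for every }v\in\Y\}.
$$
It is a reduced ring containing the image of $A[\T]$. Write $R:=\C(\Y)$. Every $f\in R$ satisfies $|f|\le1$, and $|f|_v<1$ if and only if $\cen(v)\in\Z(f)$. In particular, $\Z(f)$ is stable under specialization. By Lemma \ref{clopen}(2), it is a closed subset of $X$ with quasi-compact complement.

\begin{lemma}\label{tools}
Let $f,g,h,f_1,\dots,f_r\in R$.
\begin{enumerate}[\rm(1)]
\item If $\X_{n_1},\dots,\X_{n_r}$ are distinct and fresh for the $f_i$, then $\sum f_i\X_{n_i}$ has value $\max_i|f_i|_v$ at each $v\in\Y$, and its zero set is $\bigcap\Z(f_i)$.
\item If $|f|\le|g|$ and $\Z(g)\subseteq\Z(h)$, then $hf/g\in R$.
\item If $\Z(f)\subseteq\Z(g)$, then there is $n\ge1$ such that $|g|^n\le|f|$ and $g^{n+1}\in fR$.
\item For every $e\ge1$ there is $\rho\in R$ such that $\Z(\rho)=\Z(f)$ and $|f|\le|\rho|^e$.
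\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is Remark \ref{gauss:rem}(c); for the zero set, use the trivial valuations.

(2) The section $hf/g$ is constructible. Let $v\in\Y$ have center $Q$. If $g_Q\ne0$, then limits along $v$ respect the quotient by $g$. If $g_Q=0$, then $h_Q=0$, so $|hf/g|_v\le|h|_v<1$, and $hf/g$ tends to $0=(hf/g)_Q$.

(3) The sets $\{v\in\Y\mid|g|_v^n\le|f|_v\}$ are open and increase with $n$. Suppose that $v\in\Y$ lies in none of them. Then $|g|_v\ne0$, and $|f|_v$ is smaller than every element of the convex subgroup generated by $|g|_v$. The corresponding coarsening $v'$ belongs to $\Y$ and satisfies $|g|_{v'}=1>|f|_{v'}$. Hence $\cen(v')\in\Z(f)\setminus\Z(g)$, a contradiction. By compactness, $|g|^n\le|f|$ for some $n$. By (2), $g^{n+1}/f\in R$, and its product with $f$ is $g^{n+1}$.

(4) Since $X\setminus\Z(f)$ is open and quasi-compact, $\Z(f)=X\cap\V(a_1,\dots,a_r)$ for some $a_i\in A$. By (1) and (3), there is $n\geq 1$ such that $|f|_v^n\le\max_i|a_i|_v$ for all $v\in\Y$. Set $\rho:=\sum_i T_{a_i,ne}\,\X_{ne+i}$. By (1) and Remark \ref{gauss:rem}(b), $\Z(\rho)=\Z(f)$ and $|\rho|_v^{ne}=\max_i|a_i|_v$.
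\end{proof}

\begin{prop}\label{spectrum}
The map $\spec(R)\to\spec(A)$ is a homeomorphism onto $X$. The prime ideal lying over $P\in X$ is $\mathfrak p_P:=\{f\in R\mid f_P=0\}$.
\end{prop}
\begin{proof}
The map $P\mapsto\mathfrak p_P$ is continuous, since each $\Z(f)$ is closed, and $\mathfrak p_P$ lies over $P$. Thus we only need to show that this map is surjective.

Let $\mathfrak p\in\spec(R)$. We claim that the sets $\Z(f)$, for $f\in\mathfrak p$, and $X\setminus\Z(g)$, for $g\notin\mathfrak p$, have the finite intersection property. If not, using Lemma \ref{tools}(1) and taking a product, we find $f\in\mathfrak p$ and $g\notin\mathfrak p$ with $\Z(f)\subseteq\Z(g)$. This contradicts Lemma \ref{tools}(3). All these sets are closed in the constructible topology, so they have a common point $P$, and $\mathfrak p=\mathfrak p_P$.
\end{proof}

\section{The weak global dimension}\label{sect:weak}

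The next lemma is the main step of the paper.

\begin{lemma}\label{factor}
Every matrix $M$ over $R=\C(\Y)$ has a factorization $M=BC$ over $R$ such that, for all row vectors $x$ and column vectors $y$ over $R$,
$$
xM=0\ \Longrightarrow\ xB=0,\qquad My=0\ \Longrightarrow\ Cy=0 .
$$
\end{lemma}
\begin{proof}
Let $M$ have size $m\times n$. Let $U$ and $W$ be square matrices, of sizes $m$ and $n$, whose entries are distinct indeterminates $\X_l$, fresh for the entries of $M$. Their determinants have value $1$ at each $v\in\Y$, so $U$ and $W$ are invertible over $R$ (Lemma \ref{tools}(2)). It is therefore enough to factor $N:=UMW$.

For $1\le k\le\min(m,n)$, let $\Delta_k$ be the leading principal $k\times k$ minor of $N$, and set $\Delta_0:=1$. By the Cauchy-Binet formula,
$$
\Delta_k=\sum_{I,J}\det U_{[k],I}\,\det M_{I,J}\,\det W_{J,[k]},
$$
where $[k]:=\{1,\dots,k\}$ and $I,J$ are sets of $k$ indices. The polynomials $\det U_{[k],I}\det W_{J,[k]}$ have coefficients $\pm1$, and no two of them have a common monomial. By Remark \ref{gauss:rem}(c),
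\begin{equation}\label{minors}
|\Delta_k|_v=\max_{I,J}|\det M_{I,J}|_v\qquad(v\in\Y).
\end{equation}
Consequently, every $k\times k$ minor of $N$ has value at most $|\Delta_k|_v$, and $\Z(\Delta_k)$ is the set of points where $N$ has rank less than $k$. By Lemma \ref{tools}(4), we can choose $\rho_k\in R$ with $\Z(\rho_k)=\Z(\Delta_k)$ and $|\Delta_k|\le|\rho_k|^{2k}$.

\smallskip
{\bf Claim.} $|\Delta_k|\le|\Delta_{k-1}\rho_k^2|$.

Fix $v\in\Y$, with support $P$. Over the valuation ring of $v$ in $\kappa(P)^\sharp$, the matrix $M$ is equivalent to a diagonal matrix with entries $d_1,d_2,\dots$, where $|d_1|_v\ge|d_2|_v\ge\cdots$. By \eqref{minors}, $|\Delta_k|_v=|d_1\cdots d_k|_v$. Hence $|d_k|_v^k\le|\Delta_k|_v\le|\rho_k|_v^{2k}$, so $|d_k|_v\le|\rho_k|_v^2$. The claim follows, because $|\Delta_k|_v=|\Delta_{k-1}|_v|d_k|_v$.
\smallskip

Let $p_{ik}$ be the determinant formed with the rows $1,\dots,k-1,i$ and the columns $1,\dots,k$ of $N$. Let $q_{kj}$ be the determinant formed with the rows $1,\dots,k$ and the columns $1,\dots,k-1,j$. Set
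$$
B_{ik}:=\frac{\rho_k\,p_{ik}}{\Delta_k},\qquad C_{kj}:=\frac{\rho_k\,q_{kj}}{\Delta_{k-1}\rho_k^2}.
$$
Both denominators have zero set $\Z(\rho_k)$. Moreover, $|p_{ik}|\le|\Delta_k|$ and $|q_{kj}|\le|\Delta_k|\le|\Delta_{k-1}\rho_k^2|$. By Lemma \ref{tools}(2), the matrices $B:=(B_{ik})$ and $C:=(C_{kj})$ have entries in $R$.

Let $P\in X$, and let $r$ be the rank of $N$ at $P$. At this point $\Delta_1,\dots,\Delta_r$ are nonzero, and Gaussian elimination gives
$$
N_{ij}=\sum_{k=1}^{r}\frac{p_{ik}\,q_{kj}}{\Delta_{k-1}\Delta_k}.
$$
The $k$-th summand is $B_{ik}C_{kj}$, while $B_{ik}$ vanishes at $P$ for $k>r$. Hence $N=BC$.

Finally, expanding $p_{ik}$ along its last row, we see that the column $(p_{ik})_i$ is a linear combination of the columns of $N$. Thus, at every point of $X$, the columns of $B$ lie in the column space of $N$. In the same way, the rows of $C$ lie in the row space of $N$. This proves the two implications, since they can be checked pointwise.
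\end{proof}

\begin{teor}\label{weak}
If $\Y$ is an admissible subset of $\Val(A)$, then $\wdim(\C(\Y))\le2$.
\end{teor}
\begin{proof}
Let $F$ be the kernel of a linear map $\Phi:R^m\to R^l$. We show that $F$ is flat, by the equational criterion. Suppose that $\sum_j y_js_j=0$, with $y_j\in R$ and $s_j\in F$, and let $M$ be the matrix with columns $s_j$. Then $\Phi M=0$ and $My=0$. Write $M=BC$ as in Lemma \ref{factor}. The columns $b_k$ of $B$ belong to $F$, and we have $s_j=\sum_kC_{kj}b_k$ and $\sum_jC_{kj}y_j=0$. So $F$ is flat.

It follows that every finitely presented $R$-module has flat dimension at most $2$. Every module is a direct limit of finitely presented ones, and ${\rm Tor}$ commutes with direct limits.
\end{proof}

For a ring $A$, we set $A^\sharp:=\C(\Val(A))$. For a field, this agrees with the notation of Section \ref{sect:roots}.

\begin{teor}\label{functor}
The assignment $A\mapsto A^\sharp$ is a functor from commutative rings to reduced commutative rings, and the map $A\to A^\sharp$ is natural. For every ring $A$, the following statements hold.
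\begin{enumerate}[\rm(1)]
\item The map $\spec(A^\sharp)\to\spec(A)$ is a homeomorphism.
\item $\wdim(A^\sharp)\le2$, with equality if $\spec(A)$ is not a forest.
\item Every valuation of $A$ extends to $A^\sharp$.
\item $(A_s)^\sharp=(A^\sharp)_s$ for every $s\in A$.
\end{enumerate}
\end{teor}
\begin{proof}
Let $\varphi:A\to A'$ be a homomorphism and let $f\in A^\sharp$. For $P'\in\spec(A')$, let $f'_{P'}$ be the image of $f_{\varphi^{-1}(P')}$ in $\kappa(P')^\sharp$. The section $f'$ is constructible. A valuation of $A'$ restricts to a valuation of $A$, and its support and center contract to those of the restriction. By \eqref{limit} and Remark \ref{gauss:rem}(a), $f'\in(A')^\sharp$. This defines the functor.

Part (1) is Proposition \ref{spectrum}. Part (2) follows from Theorem \ref{weak}, because the spectrum of a ring of weak dimension at most one is a forest. For (3), use $f\mapsto|f|_v$.

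(4) If $f\in A^\sharp$ vanishes on $\D(s)$, then $sf=0$; hence $(A^\sharp)_s\to(A_s)^\sharp$ is injective. Let now $f\in(A_s)^\sharp$, and extend it by zero to a constructible section on $\spec(A)$. If $v\in\Val(A)$ and $|s|_v\ne0$, then the coarsening of $v$ by the convex subgroup generated by $|s|_v$ is a valuation of $A_s$. So $f$ has value at most $1$ there, that is, $|s^nf|_v\le1$ for some $n$. If $|s|_v=0$, the same inequality is trivial. By Lemma \ref{clopen}(1) and compactness, one $n$ works for all $v$. Then $s^{n+1}f\in A^\sharp$. Indeed, if $s\notin\cen(v)$, then $v$ is a valuation of $A_s$; and if $s\in\cen(v)$, then $s^{n+1}f$ tends to $0$ along $v$.
\end{proof}

By part (4), the rings $A^\sharp$ glue, and we obtain the following.

\begin{cor}
For every scheme $S$ there is an affine morphism $S^\sharp\to S$, functorial in $S$, which is a homeomorphism and such that all the local rings of $S^\sharp$ have weak global dimension at most two.
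\end{cor}

\section{The ring of a spectral space}\label{sect:hochster}

By Theorem \ref{functor}, every diagram of spectral spaces that can be realized by rings can be realized by rings of weak dimension at most two. We now realize a single space directly, without using Hochster's theorem.

Let $X$ be a spectral space, let $(U_i)_{i\in I}$ be a subbasis of quasi-compact open sets, and let $k$ be a field. Set $A:=k[t_i\mid i\in I]$ and, for $x\in X$,
$$
I_x:=\{i\in I\mid x\in U_i\},\qquad P_x:=(t_i\mid i\notin I_x)\in\spec(A).
$$
A \emph{weight} is a family $w=(w_i)_{i\in I}$ of elements $w_i\le1$ of $\Gamma\cup\{0\}$, where $\Gamma$ is a totally ordered abelian group. It determines the \emph{monomial valuation} of $A$ given by $|\sum c_mt^m|_w:=\max\{w^m\mid c_m\ne0\}$, which we also denote by $w$. We say that $w$ is \emph{adapted} to $X$ if, for all finite subsets $I',I''$ of $I$,
\begin{equation}\label{adapted}
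\bigcap_{i\in I'}U_i\subseteq\bigcup_{j\in I''}U_j\quad\Longrightarrow\quad\min_{i\in I'}w_i\le\max_{j\in I''}w_j ,
\end{equation}
where $\min\emptyset:=1$ and $\max\emptyset:=0$. This is certainly the case if each \emph{level set} $\{i\mid w_i\ge\gamma\}$, for $0<\gamma\le1$, has the form $I_x$: take $\gamma=\min_{I'}w_i$. Let $\Y_X$ be the set of the monomial valuations with adapted weight, and set $R(X):=\C(\Y_X)$. This ring depends only on the space, the subbasis and the field.

\begin{teor}\label{hochster}
Let $X$ be a spectral space and let $k$ be a field.
\begin{enumerate}[\rm(1)]
\item The set $\Y_X$ is admissible, and $R(X)$ is a reduced $k$-algebra with $\spec(R(X))\simeq X$ and $\wdim(R(X))\le2$.
\item If $k$ and $I$ have cardinality at most $\aleph_n$, then $\gldim(R(X))\le n+3$. In particular, every spectral space with a countable basis is the spectrum of a ring of global dimension at most three.
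\end{enumerate}
\end{teor}
\begin{proof}
(1) A valuation of $A$ is monomial if and only if $|t^m|\le|a|$ for each $a\in A$ and each monomial $t^m$ occurring in $a$. These conditions and the inequalities \eqref{adapted} define a closed subset of $\Val(A)$, which is stable under coarsening.

Let $w$ be adapted, and let $J$ be either $\{i\mid w_i>0\}$ or $\{i\mid w_i=1\}$. By \eqref{adapted}, the sets $U_i$, for $i\in J$, and $X\setminus U_j$, for $j\notin J$, have the finite intersection property. Hence $J=I_x$ for some $x\in X$. Therefore the support and the center of $w$ are of the form $P_x$. Conversely, let $P_x\subseteq P_y$, that is, $I_y\subseteq I_x$. The real weight equal to $1$ on $I_y$, to $1/2$ on $I_x\setminus I_y$, and to $0$ elsewhere is adapted, and it has support $P_x$ and center $P_y$. So $\Y_X$ is admissible, and $\supp(\Y_X)=\{P_x\mid x\in X\}$.

The map $x\mapsto P_x$ is injective, since $X$ is $T_0$. The preimage of $\D(t_i)$ is $U_i$, and the preimage of $\D(a)$, for $a\in A$, is a finite union of finite intersections of the $U_i$. Thus this map is a homeomorphism onto $\supp(\Y_X)$. The conclusion follows from Proposition \ref{spectrum} and Theorem \ref{weak}.

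(2) A constructible section is determined by finitely many elements of the rings $A$ and $A_s[\T]$. Hence $R(X)$ has cardinality at most $\aleph_n$, and we can apply \eqref{osofsky}. A countably based spectral space has only countably many quasi-compact open sets.
\end{proof}

Suppose now that $X$ is irreducible. We may assume that every $U_i$ is nonempty, so that the generic point corresponds to the zero ideal of $A$. Set $L:=k(t_i\mid i\in I)$ and $L_y:=\kappa(P_y)=k(t_i\mid i\in I_y)$, for $y\in X$. Let $\mathscr W_y$ be the set of adapted weights $w\in(0,1]^I$ with real entries such that $\{i\mid w_i=1\}=I_y$.

\begin{teor}\label{irreducible}
If $X$ is irreducible, then evaluation at the generic point identifies $R(X)$ with
$$
\bigl\{f\in L^\sharp\ \bigm|\ \text{for each $y\in X$ there is $f_y\in L_y^\sharp$ with $f\to_w f_y$ for all $w\in\mathscr W_y$}\bigr\}.
$$
This ring is integrally closed in $L^\sharp$; in particular, it is an integrally closed domain.
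\end{teor}
\begin{proof}
Call $R'$ the displayed set. Since zero sets are closed, evaluation at the generic point embeds $R(X)$ into $R'$. Let $\Y_0$ be the compact set of the $v\in\Y_X$ with zero support, and let $\Y_y$ be the set of the $v\in\Y_0$ with center $P_y$. As no finite intersection of the $U_i$ is empty, $(\theta(w_i))_i$ is adapted whenever $w$ is adapted and $\theta$ is a nondecreasing map with $\theta(1)=1$.

\smallskip
{\bf Claim 1.} \emph{The set $\mathscr W_y$ is dense in $\Y_y$.}

A basic neighborhood of $v\in\Y_y$ is defined by finitely many weak or strict inequalities between monomials in some $t_j$, with $j$ in a finite set $J$. Add to them the relations that compare the values $|t_j|_v$ with each other and with $1$. A finite system of homogeneous linear inequalities with integer coefficients that is solvable in an ordered abelian group is solvable in $\mathbb R$. So there are real numbers $w_j\in(0,1]$, for $j\in J$, satisfying the same system. Choose a nondecreasing step function $\theta$, with values in $(0,1]$, such that $\theta(|t_j|_v)=w_j$ for $j\in J$, and $\theta(\gamma)=1$ exactly for $\gamma=1$. The weight $(\theta(|t_i|_v))_{i\in I}$ belongs to $\mathscr W_y$ and to the given neighborhood.

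\smallskip
{\bf Claim 2.} $R'=R(X)$.

Let $f\in R'$ and $y\in X$. Write $f_y=g(P_y)/h(P_y)$, with $g,h\in A_s[\T]$ and $s\notin P_y$. By Lemma \ref{clopen}(1), the set $\mathscr B$ of the $v\in\Y_0$ that fail one of the conditions
$$
|s|_v=1,\qquad|h|_v=1,\qquad|fh-g|_v<1
$$
is open and closed in $\Y_0$. It misses $\mathscr W_y$, so by Claim 1 it misses $\Y_y$. Thus $f\to_vf_y$ for all $v\in\Y_y$. Moreover, $\cen(\mathscr B)$ is closed in the constructible topology and does not contain $P_y$, and $f_z=g(P_z)/h(P_z)$ whenever $P_z\notin\cen(\mathscr B)$. Hence the section $(f_z)_{z\in X}$ is constructible.

Let now $w\in\Y_X$ have support $P_y$, center $P_z$ and value group $\Gamma$. Enlarge $\Gamma$ lexicographically by an element $\varepsilon$ smaller than all its elements, and let $v$ be the weight obtained from $w$ by replacing each zero entry by $\varepsilon$. Then $v\in\Y_z$, and its coarsening by $\Gamma$ lies in $\Y_y$. Write $f_z=g'(P_z)/h'(P_z)$, with $g',h'\in A_{P_z}[\T]$. By the previous paragraph, both $|f-g/h|_v$ and $|f-g'/h'|_v$ are smaller than $1$. Therefore
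$$
|gh'-g'h|_v<|hh'|_v\in\Gamma .
$$
For $u\in A_{P_y}[\T]$, formula \eqref{formula} shows that $|u(P_y)|_w$ equals $|u|_v$ if $|u|_v\in\Gamma$, and equals $0$ otherwise. So the same strict inequality holds for $w$. By \eqref{limit}, it says that $f_y\to_wf_z$. Hence $f\in R(X)$.

\smallskip
{\bf Claim 3.} \emph{For $w\in\mathscr W_y$, the field $L_y^\sharp$ is algebraically closed in the residue field of $L^\sharp$ with respect to $w$.}

Let $E(S_j\mid j)$ be a Gaussian extension of a valued field $E$. Its residue field is purely transcendental over that of $E$. A pure basis is given by the residues of elements $c_mS^m$ of value $1$, with $c_m\in E$, where $m$ runs through a basis of the free abelian group $\{m\mid|S^m|\in|E^\times|\}$. The $S_j$ of value $1$ can be taken as part of this basis.

Applied to $L$ over $k$, this shows that the residue field of $L$ is purely transcendental over $L_y$. Now let $\zeta$ be an element of the residue field of $L^\sharp$ that is algebraic over $L_y^\sharp$. Choose $a_1,\dots,a_e\in A_{P_y}$, with distinct nonzero classes $\bar a_i\in L_y$, such that $\zeta$ is algebraic over $E':=L_y(T_{\bar a_i,n}\mid i\le e,\ n\ge1)$. Extend them to a finite list $a_1,\dots,a_r$ in $L$ such that $\zeta$ lies in the residue field of $L(T_{a_i,n}\mid i\le r,\ n\ge1)$. For $i\le e$ we can take $S_{i,n}=T_{a_i,n}$, which has value $1$. Hence this residue field is purely transcendental over $E'$, and $\zeta\in E'$.
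\smallskip

Finally, let $f\in L^\sharp$ be integral over $R(X)$, and let $y\in X$. For $w\in\mathscr W_y$, we have $|f|_w\le1$, and the residue of $f$ is algebraic over $L_y^\sharp$. By Claim 3, $f\to_wc(w)$ for some $c(w)\in L_y^\sharp$. For $\tau\in[0,1]$, let $w(\tau)\in\mathscr W_y$ be the weight whose $i$-th entry is $w_i^{1-\tau}2^{-\tau}$ for $i\notin I_y$.

The function $\tau\mapsto|u|_{w(\tau)}$ is continuous for each $u\in L^\sharp$. This is clear for $u\in L$. For $u\in L[\T]$, it follows from \eqref{formula}, since each choice of the $j(i)$ is valid on a closed subset of $[0,1]$, and there are finitely many choices. By \eqref{limit}, $c(w(\tau))$ is then a locally constant function of $\tau$. Hence $c(w)=c(w(1))$. But $w(1)$ does not depend on $w$. So $f\in R'=R(X)$.
\end{proof}

The bounds in Theorem \ref{hochster} cannot be improved.

\begin{prop}\label{sharp}
Let $X$ be a nonempty spectral space, and let ${\rm w}(X)$ be the least weak global dimension of a ring with spectrum homeomorphic to $X$.
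\begin{enumerate}[\rm(1)]
\item ${\rm w}(X)=0$ if and only if $X$ is Hausdorff, and ${\rm w}(X)=2$ if $X$ is not a forest.
\item If $X$ is a forest with a countable basis and is not Hausdorff, then ${\rm w}(X)=1$.
\item If $X$ is finite and is not a forest, then the least global dimension of a ring with spectrum homeomorphic to $X$ is three.
\end{enumerate}
\end{prop}
\begin{proof}
(1) This follows from Theorem \ref{hochster} and from the description of the rings of weak dimension at most one recalled in Section 2.

(2) Let $\Lambda$ be the lattice of the closed subsets of $X$ with quasi-compact complement. It is countable and, since $X$ is a forest, completely normal. By Wehrung's theorem \cite{we}, such a lattice is isomorphic to the lattice of principal $\ell$-ideals of an abelian lattice-ordered group. By the Krull-Kaplansky-Jaffard-Ohm theorem \cite[Theorem 18.6]{gi}, this is the group of divisibility of a B\'ezout domain $E$. For nonzero $a,b\in E$, the $\ell$-ideal generated by $a$ is contained in the one generated by $b$ if and only if $a$ divides a power of $b$, that is, $\V(a)\subseteq\V(b)$. So $\Lambda\simeq\{\V(a)\mid0\neq a\in E\}$. If $\V(u)$ is the largest element, then $X\simeq\spec(E/\sqrt{uE})$ by Stone duality. The localizations of $E/\sqrt{uE}$ at its primes are valuation domains.

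(3) In view of Theorem \ref{hochster}(2), it suffices to show that a local ring $S$ with finite spectrum and $\gldim(S)\le2$ is a valuation domain. This is also a consequence of \cite{va}; we give a direct argument. Kernels of maps between free $S$-modules are projective, hence free. Applied to the annihilator of an element, this shows that $S$ is a domain. Applied to $aS\cap bS$, it shows that $S$ is a GCD domain. If $S$ is not a valuation domain, it contains two coprime nonunits $a,b$. The elements $c_n:=a+b^n$ are nonzero nonunits. They are pairwise coprime, because a common divisor of $c_n$ and $c_m$, with $n<m$, divides $b^n$ and $a$. Let $P_n$ be a minimal prime of $c_nS$. If $c_m\in P_n$ with $m\neq n$, then $c_n$ divides $sc_m^N$ for some $s\notin P_n$ and some $N$, so $c_n$ divides $s$, which is impossible. Hence the $P_n$ are distinct, a contradiction.
\end{proof}

\begin{oss}
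For forests without a countable basis, we do not decide between the values $1$ and $2$. This question is closely tied to the problem of characterizing the spectra of abelian lattice-ordered groups, for which see \cite{we}.
\end{oss}

\section{The rings of the spaces of semistar operations}\label{sect:semistar}

Let $D$ be an integral domain with quotient field $K$, and let $\f(D)$ be the set of its nonzero finitely generated fractional ideals. We use the terminology of \cite{ffs}. Thus $\SStarf(D)$ is the set of semistar operations of finite type, with the topology generated by the sets $\{\star\mid1\in F^\star\}$, for $F\in\f(D)$. Its subspaces $\SStarspf(D)$ and $\SStareabf(D)$ consist of the stable and of the \texttt{eab} operations of finite type, respectively. The space $\overr(D)$ of the overrings of $D$ has the topology generated by the sets $\{E\mid x\in E\}$, for $x\in K$. To write down the rings of these spaces, we only need to know the adapted weights.

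\begin{lemma}\label{rules}
The map $\star\mapsto\{F\in\f(D)\mid1\in F^\star\}$ is a bijection from $\SStarf(D)$ onto the set of the $\Sigma\subseteq\f(D)$ that satisfy the following rules, for all $F\in\f(D)$ and all $G=g_1D+\dots+g_nD\in\f(D)$ with $g_i\ne0$:
\begin{enumerate}[\rm(a)]
\item if $1\in F$, then $F\in\Sigma$;
\item if $G,\,g_1^{-1}F,\dots,g_n^{-1}F\in\Sigma$, then $F\in\Sigma$.
\end{enumerate}
The operation is \texttt{eab} if and only if, in addition,
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{2}
\item if $g_1^{-1}FG,\dots,g_n^{-1}FG\in\Sigma$, then $F\in\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set attached to $\star$ satisfies (a) and (b), and it determines $\star$. Conversely, let $\Sigma$ satisfy (a) and (b). Then $G\in\Sigma$ and $G\subseteq F$ imply $F\in\Sigma$. For a nonzero $D$-submodule $E$ of $K$, set
$$
E^\star:=\{0\}\cup\{x\neq0\mid x^{-1}F\in\Sigma\text{ for some }F\in\f(D)\text{ with }F\subseteq E\}.
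$$
If $g_1,\dots,g_n\in E^\star$, then a single $F\subseteq E$ works for all of them. Applying (b) to $z^{-1}G$ and $z^{-1}F$, we see that $z\in E^\star$ whenever $z^{-1}G\in\Sigma$. By (a), this applies to each nonzero $z\in G$, so $E^\star$ is a $D$-module. It also shows that $E^{\star\star}=E^\star$. The remaining axioms are immediate, $\star$ is of finite type, and its associated set is $\Sigma$.

Rule (c) says that $G\subseteq(FG)^\star$ implies $1\in F^\star$. This is a special case of the \texttt{eab} property. Conversely, if $(GH)^\star\subseteq(GF)^\star$, then (c), applied to $h^{-1}F$, gives $h\in F^\star$ for each nonzero $h\in H$.
\end{proof}

The space $\SStarspf(D)$ is homeomorphic to the space of localizing systems of finite type \cite[Proposition 4.3]{ffs}. Such a system is determined by the set $\Sigma$ of its finitely generated members. The sets that occur are those that contain $D$, and contain $J$ whenever they contain $J_1,J_2$ with $J_1J_2\subseteq J$.

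Hence each of our four spaces is the set of the subsets $\Sigma$ of an index set $I$ that are closed under certain rules, each with finitely many premises and one conclusion, and its topology is generated by the sets $U_i:=\{\Sigma\mid i\in\Sigma\}$. Such a set is closed in $\{0,1\}^I$, so it is a spectral space in which the $U_i$ are quasi-compact. A weight is adapted if and only if, for each rule, the weight of the conclusion is at least the minimum of the weights of the premises. Indeed, these inequalities are among the conditions \eqref{adapted}, and they imply that every level set is a point of the space. We obtain the following list.

\begin{itemize}
\item For $\SStarf(D)$, we have $I=\f(D)$, and the conditions are $w_F=1$ if $1\in F$, and
$$
w_F\ge\min\{w_G,\,w_{g_1^{-1}F},\dots,w_{g_n^{-1}F}\}.
$$
\item For $\SStareabf(D)$, we add the conditions $w_F\ge\min_i w_{g_i^{-1}FG}$.
\item For $\SStarspf(D)$, the set $I$ consists of the nonzero finitely generated ideals of $D$, and the conditions are $w_D=1$, and $w_J\ge\min\{w_{J_1},w_{J_2}\}$ if $J_1J_2\subseteq J$.
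\item For $\overr(D)$, we have $I=K$, and the conditions are $w_d=1$ for $d\in D$, and $w_{x+y},w_{xy}\ge\min\{w_x,w_y\}$.
\end{itemize}

\begin{teor}\label{semistar}
Let $D$ be an integral domain, let $k$ be a field, and let $X$ be one of the spaces $\SStarf(D)$, $\SStareabf(D)$, $\SStarspf(D)$, $\overr(D)$. Let $R$ be the set of the $f\in k(t_i\mid i\in I)^\sharp$ with the following property: for every point $\Sigma$ of $X$, the element $f$ tends to one and the same limit $f_\Sigma\in k(t_i\mid i\in\Sigma)^\sharp$ along all the weights $w\in(0,1]^I$ that satisfy the conditions listed above and are equal to $1$ exactly on $\Sigma$. Then:
\begin{enumerate}[\rm(1)]
\item $R$ is a local integrally closed domain, and $\Sigma\mapsto\{f\in R\mid f_\Sigma=0\}$ is a homeomorphism of $X$ onto $\spec(R)$.
\item $\wdim(R)\le2$, and $\gldim(R)\le3$ if $D$ and $k$ are countable.
\item Unless $X$ is totally ordered, no ring with spectrum $X$ has weak global dimension smaller than two.
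\end{enumerate}
\end{teor}
\begin{proof}
A point $\Sigma'$ is a generization of $\Sigma$ if and only if $\Sigma\subseteq\Sigma'$. Thus $I$ is the generic point of $X$, and the intersection of all the $\Sigma$ is its unique closed point. Parts (1) and (2) now follow from Theorems \ref{hochster} and \ref{irreducible}. A spectral space with a unique closed point is a forest only if it is totally ordered, and this gives (3).
\end{proof}

\begin{ex}
Let $D$ be a principal ideal domain with exactly two maximal ideals $P$ and $Q$. The four spaces coincide with $X=\{D,D_P,D_Q,K\}$, and we can use the smaller subbasis formed by $\{D_P,K\}$ and $\{D_Q,K\}$. All weights are adapted, and $R(X)$ is a subring of $k(t_1,t_2)^\sharp$. It contains $t_1^2/(t_1+\X_1t_2)$, by Lemma \ref{tools}(2). It does not contain $t_1/(t_1+\X_1t_2)$, whose limit at the closed point is $1$ if $w_1>w_2$ and $0$ if $w_1<w_2$. If $k$ is countable, $R(X)$ is an integrally closed domain with four prime ideals, weak global dimension two and global dimension three. By Proposition \ref{sharp}, both numbers are the least possible for this space.
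\end{ex}

\end{document}
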